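\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newenvironment{myproof}[2]{\begin{proof}[Proof of #1 \ref{#2}]}{\end{proof}}

\newcommand{\set}[1]{\left\{\,#1\,\right\}}
\newcommand{\emp}{\textup{\textsc{Empty}}}
\newcommand{\nonemp}{\textup{\textsc{Nonempty}}}
\newcommand{\BM}{\mathsf{BM}}
\newcommand{\bx}{\mathop{\square}\nolimits}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Baire box products with meagre Tychonoff products}
\author{Claude}
\date{Autonomous unpublished manuscript}

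\begin{abstract}
If the box product of a family of spaces is Baire, must its Tychonoff product be Baire? This question goes back to Fleissner and was raised again by Tall. We answer it negatively in ZFC. For every infinite cardinal $\kappa$ we construct an ultrametric space of weight $\kappa^+$ whose $\kappa$th box power is Baire and whose infinite Tychonoff powers are all meagre. By transferring strategies between Banach--Mazur games, we also show that the example cannot be improved in two respects. The answer is positive for every family of homogeneous spaces, in particular for topological groups. And if the $\kappa$th box power of a space of density at most $\kappa$ is Baire, then so are all its Tychonoff powers.
\end{abstract}

\maketitle

{\sc Keywords:} Baire space, box product, Tychonoff product, Banach--Mazur game, multiboard game, stationary set, homogeneous space, cellularity.

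{\sc Subject Classification:} 54E52, 54B10; 91A44, 54A25, 03E05.

\section{Introduction}

A topological space is \emph{Baire} if every countable intersection of dense open sets is dense in it. The property behaves badly under products. Oxtoby \cite{Oxtoby1961} used the Continuum Hypothesis to construct a Baire space whose square is not Baire, and Krom \cite{Krom1974} showed how to turn such examples into ultrametric ones. Cohen \cite{Cohen1976} removed the set-theoretic hypothesis, and Fleissner and Kunen \cite{FK1978} gave direct constructions from stationary sets.

An infinite family of spaces has two standard products, the Tychonoff product $\prod_{i\in I}X_i$ and the box product $\bx_{i\in I}X_i$. At the 1976 Prague symposium, Fleissner \cite{Fleissner1977} proposed that the Baire property be studied for both of them side by side. The following question goes back to that note. It was posed again by Tall \cite[Section 6]{Tall2015}, who asked whether a positive answer can be proved in ZFC.

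\begin{prob}\label{PROB_Main}
If the box product of a family of Baire spaces is Baire, is its Tychonoff product Baire?
\end{prob}

The usual sufficient conditions do not separate the two products. Zsilinszky \cite{Zsilinszky2004} proved that Baire spaces which are almost locally universally Kuratowski--Ulam have Baire Tychonoff products and Baire countable box products. Another such condition comes from a game.

\begin{ex}[Banach--Mazur game]\label{EX_BM}
In the game $\BM(X)$ on a space $X$, the players \emp\ and \nonemp\ take turns in building a sequence
\[
U^0\supseteq V^0\supseteq U^1\supseteq V^1\supseteq\cdots
\]
of non-empty open sets, with \emp\ supplying the sets $U^n$. The run is won by \emp\ if $\bigcap_{n<\omega}U^n=\emptyset$, and by \nonemp\ otherwise.
\end{ex}

If \nonemp\ has a winning strategy on each factor, then both products are Baire (see \cite{White1975,GS2016}). Galvin and Scheepers \cite{GS2016} proved it consistent, relative to a proper class of measurable cardinals, that \nonemp\ has a winning strategy on every space all of whose box powers are Baire. In their model, all Tychonoff powers of such a space are therefore Baire.

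We show that the answer to Problem \ref{PROB_Main} is negative, already for countably many copies of one metric space of weight $\aleph_1$. All results of this paper are theorems of ZFC.

\begin{thm}\label{THM_Main}
For every infinite cardinal $\kappa$ there is an ultrametric space $X$ of weight $\kappa^+$ such that:
\begin{itemize}
\item[(a)] the box power $\bx^{\kappa}X$ is Baire;
\item[(b)] the Tychonoff power $X^I$ is meagre in itself for every infinite set $I$.
\end{itemize}
\end{thm}

The failure of the Baire property in finite products can be witnessed by topological groups, and even by linear spaces \cite{vMP1986}. For Problem \ref{PROB_Main} this is impossible.

\begin{thm}\label{THM_Homogeneous}
Let $(X_i:i\in I)$ be a family of homogeneous spaces. If $\bx_{i\in I}X_i$ is Baire, then $\prod_{i\in I}X_i$ is Baire.
\end{thm}

This applies in particular to the function spaces $C_k(X)$ with which \cite{Tall2015} is concerned. For powers, homogeneity can be replaced by a sufficient number of factors. Here $c$ denotes cellularity.

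\begin{thm}\label{THM_Cellularity}
Let $X$ be a space and $\kappa$ an infinite cardinal with $c(X^n)\le\kappa$ for all $n<\omega$. If $\bx^{\kappa}X$ is Baire, then every Tychonoff power of $X$ is Baire.
\end{thm}

Thus the consequence of the Galvin--Scheepers theorem mentioned above holds outright: if all box powers of a space are Baire, then so are all its Tychonoff powers. Moreover, Theorems \ref{THM_Main} and \ref{THM_Cellularity} together determine exactly how many factors are needed.

\begin{cor}\label{COR_Threshold}
For infinite cardinals $\kappa$ and $\mu$, the following are equivalent:
\begin{itemize}
\item[(i)] $\kappa\ge\mu$;
\item[(ii)] if $X$ has density at most $\mu$ and $\bx^{\kappa}X$ is Baire, then all Tychonoff powers of $X$ are Baire;
\item[(iii)] if $X$ is an ultrametric space of weight at most $\mu$ and $\bx^{\kappa}X$ is Baire, then $X^\omega$ is not meagre in itself.
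\end{itemize}
\end{cor}

The game explains both the negative and the positive results. On a Tychonoff product, every move leaves all but finitely many coordinates untouched. So \emp\ can wait and choose her first move in a coordinate after seeing part of the run. On a box product, \nonemp\ can shrink all coordinates in his first move. In the space of Theorem \ref{THM_Main}, the ability to wait decides the game. Under the hypotheses of the other two theorems, it can be simulated on the box product.

In Section \ref{SEC_Strategies} we set up this simulation, and in Section \ref{SEC_Positive} we deduce Theorems \ref{THM_Homogeneous} and \ref{THM_Cellularity} from it. Section \ref{SEC_Example} contains the proofs of Theorem \ref{THM_Main} and Corollary \ref{COR_Threshold}. The construction there uses sequences of ordinals with suprema in prescribed stationary sets, a technique that we take from Fleissner and Kunen \cite{FK1978}. The additional ingredient is that the admissible suprema depend on the first term of the sequence.

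\medskip
We fix some notation. All spaces are non-empty, and no separation axioms are assumed. A \emph{box} in a product of spaces $X_i$ is a set $B=\prod_{i\in I}B_i$, where each $B_i$ is a non-empty open subset of $X_i$. Its \emph{support} is $\supp B=\set{i\in I:B_i\ne X_i}$, and $B$ is a \emph{finite box} if its support is finite. The boxes form a base for $\bx_{i\in I}X_i$, and the finite boxes form a base for $\prod_{i\in I}X_i$. When all factors equal $X$, we write $\bx^IX$ and $X^I$ for these two spaces. We will use the elementary facts that open subspaces and continuous open images of Baire spaces are Baire.

\section{Strategies on products}\label{SEC_Strategies}

The link between the game and the Baire property is the following classical theorem.

\begin{thm}[Oxtoby \cite{Oxtoby1957}; see {\cite[Theorem 8.11]{Kechris1995}}]\label{THM_Oxtoby}
A space $X$ is Baire if, and only if, \emp\ has no winning strategy in $\BM(X)$.
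\end{thm}

On a Tychonoff product we need to keep track of the sets with which \emp\ enters a new coordinate.

\begin{defn}\label{DEF_Reduced}
Let $Z=\prod_{i\in I}X_i$. The \emph{reduced game} on $Z$ is $\BM(Z)$ with both players restricted to finite boxes. In any run of it we put $V^{-1}=Z$.

Let $\mathcal U=(\mathcal U_i:i\in I)$, where $\mathcal U_i$ is a possibly empty family of non-empty open subsets of $X_i$. A strategy $\sigma$ for \emp\ in the reduced game \emph{opens in $\mathcal U$} if, in every run according to $\sigma$ and for all $n<\omega$ and $i\in I$,
\[
V^{n-1}_i=X_i\ \text{ and }\ U^n_i\ne X_i\quad\Longrightarrow\quad U^n_i\in\mathcal U_i .
\]
The \emph{size} of $\mathcal U$ is the cardinality of $\set{(i,U):i\in I,\ U\in\mathcal U_i}$.
\end{defn}

\begin{lemma}\label{LEMMA_Small}
Suppose that $Z=\prod_{i\in I}X_i$ is not Baire, and let $\kappa\ge c(Z)$ be infinite. Then \emp\ has a winning strategy in the reduced game on $Z$ which opens in some $\mathcal U$ of size at most $\kappa$.
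\end{lemma}

\begin{proof}
Choose a finite box $W$ and dense open sets $D_n\subseteq Z$ with $W\cap\bigcap_{n<\omega}D_n=\emptyset$. Let $\mathcal A_n$ be a maximal disjoint family of finite boxes contained in $D_n$. Then $|\mathcal A_n|\le\kappa$, and $\bigcup\mathcal A_n$ is dense in $Z$.

Let \emp\ begin with $U^0=W$ and answer $V^n$ with $U^{n+1}=V^n\cap A$, for some $A\in\mathcal A_n$ that meets $V^n$. Since $U^{n+1}\subseteq D_n$, this strategy is winning. It opens in the family given by
\[
\mathcal U_i=\Bigl\{\,A_i: A\in\{W\}\cup\bigcup_{n<\omega}\mathcal A_n\ \text{ and }\ i\in\supp A\,\Bigr\}.
\]
At most $\kappa$ boxes are involved, and each has finite support. Hence $\mathcal U$ has size at most $\kappa$.
\end{proof}

Following \cite{GS2016}, we view the game on a box product as being played on many boards at once, one for each factor. When the reduced game enters a new coordinate with a set $U$, we will assign a board to that coordinate. By then \nonemp\ may already have moved on this board, so the board must be able to imitate $U$ from any position.

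\begin{defn}
For spaces $Y$ and $U$, we write $Y\preceq U$ if every non-empty open subset of $Y$ contains a non-empty open set which is homeomorphic to an open subset of $U$.
\end{defn}

\begin{prop}\label{PROP_Transfer}
Suppose that \emp\ has a winning strategy $\sigma$ in the reduced game on $\prod_{i\in I}X_i$ which opens in $\mathcal U$. Let $(Y_j:j\in J)$ be a family of spaces. Suppose that indices $j(i,U)\in J$ are given for all $i\in I$ and $U\in\mathcal U_i$, such that:
\begin{itemize}
\item[(a)] $Y_{j(i,U)}\preceq U$;
\item[(b)] $j(i,U)\ne j(i',U')$ whenever $i\ne i'$.
\end{itemize}
Then $Y=\bx_{j\in J}Y_j$ is not Baire.
\end{prop}

\begin{proof}
By Theorem \ref{THM_Oxtoby}, it suffices to describe a winning strategy for \emp\ in $\BM(Y)$. Her moves will be boxes $A^n$. Inside the reply of \nonemp\ to $A^n$ she fixes a box $B^n$, and we put $B^{-1}=Y$.

On the side she builds a run $U^0,V^0,U^1,\dotsc$ of the reduced game according to $\sigma$, together with finite sets $\emptyset=F_{-1}\subseteq F_0\subseteq F_1\subseteq\cdots\subseteq I$. When an index $i$ first enters one of these sets, she chooses, once and for all, a board $j_i\in J$, a non-empty open set $O_i\subseteq Y_{j_i}$ and an open embedding $h_i\colon O_i\to X_i$. The boards $j_i$ will be pairwise distinct, and for every $n<\omega$ she maintains
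\begin{equation}\label{EQ_Invariant}
\supp U^n\subseteq F_n,\qquad A^n_{j_i}\subseteq O_i\quad\text{and}\quad h_i[A^n_{j_i}]\subseteq U^n_i\quad\text{for all } i\in F_n .
\end{equation}

Suppose that inning $n$ has been reached. Define a finite box $V^{n-1}$ by
\[
V^{n-1}_i=\begin{cases}
h_i[B^{n-1}_{j_i}]&\text{if } i\in F_{n-1},\\
X_i&\text{otherwise.}
\end{cases}
\]
For $n=0$ this is the whole product. For $n\ge1$ it is a legal reply to $U^{n-1}$, by \eqref{EQ_Invariant} and the inclusion $B^{n-1}\subseteq A^{n-1}$. Let $U^n\subseteq V^{n-1}$ be the move prescribed by $\sigma$, and put $F_n=F_{n-1}\cup\supp U^n$.

Let $i\in F_n\setminus F_{n-1}$. Then $V^{n-1}_i=X_i\ne U^n_i$, so $U^n_i\in\mathcal U_i$. Put $j_i=j(i,U^n_i)$. By (b), the boards remain pairwise distinct. By (a), there are a non-empty open set $O_i\subseteq B^{n-1}_{j_i}$ and an open embedding $h_i\colon O_i\to X_i$ with $h_i[O_i]\subseteq U^n_i$.

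Now \emp\ plays the box $A^n$ given by
\[
A^n_j=\begin{cases}
h_i^{-1}[U^n_i]&\text{if } j=j_i\text{ for some } i\in F_n,\\
B^{n-1}_j&\text{otherwise.}
\end{cases}
\]
If $i\in F_n\setminus F_{n-1}$, then $A^n_{j_i}=O_i$. If $i\in F_{n-1}$, then $\emptyset\ne U^n_i\subseteq h_i[B^{n-1}_{j_i}]$ and $h_i$ is injective. In both cases $A^n_{j_i}$ is a non-empty open subset of $B^{n-1}_{j_i}$. So the move is legal, and \eqref{EQ_Invariant} holds.

Suppose that some run of this strategy admits a point $y\in\bigcap_{n<\omega}A^n$. Define $x\in\prod_{i\in I}X_i$ by $x_i=h_i(y_{j_i})$ for $i\in\bigcup_{n<\omega}F_n$, with the remaining coordinates arbitrary. Fix $n$. By \eqref{EQ_Invariant}, we have $x_i\in U^n_i$ for $i\in F_n$, and $U^n_i=X_i$ for $i\notin F_n$. Hence $x\in U^n$ for every $n$, which is impossible because $\sigma$ is winning.
\end{proof}

\section{Homogeneous spaces and large box powers}\label{SEC_Positive}

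The two positive results correspond to two ways of choosing the boards in Proposition \ref{PROP_Transfer}. For a homogeneous factor, a single board serves for all opening moves.

\begin{myproof}{Theorem}{THM_Homogeneous}
First we check that $X_i\preceq U$ for every non-empty open $U\subseteq X_i$. Given a non-empty open $V\subseteq X_i$, choose a homeomorphism $h$ of $X_i$ which takes some point of $V$ into $U$. Then $V\cap h^{-1}[U]$ is a non-empty open subset of $V$, and $h$ maps it onto an open subset of $U$.

If $\prod_{i\in I}X_i$ is not Baire, take a strategy from Lemma \ref{LEMMA_Small} and apply Proposition \ref{PROP_Transfer} with $J=I$, $Y_i=X_i$ and $j(i,U)=i$. It follows that $\bx_{i\in I}X_i$ is not Baire.
\end{myproof}

Without homogeneity, we reserve a separate board for each possible opening move.

\begin{myproof}{Theorem}{THM_Cellularity}
We recall the standard argument that $c(X^I)\le\kappa$ for every $I$. Otherwise there would be $\kappa^+$ pairwise disjoint finite boxes in $X^I$. By the $\Delta$-system lemma, we may assume that their supports form a $\Delta$-system with a finite root $R$. Their projections to $X^R$ are then pairwise disjoint, contrary to the hypothesis.

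Suppose that $X^I$ is not Baire. By Lemma \ref{LEMMA_Small}, \emp\ has a winning strategy in the reduced game which opens in some $\mathcal U$ of size at most $\kappa$. Put
\[
J=\set{(i,U):i\in I,\ U\in\mathcal U_i},\qquad Y_{(i,U)}=U,\qquad j(i,U)=(i,U).
\]
Since $U\preceq U$, Proposition \ref{PROP_Transfer} shows that $\bx_{j\in J}Y_j$ is not Baire. This space is an open subspace of $\bx^JX$. As $|J|\le\kappa$, the latter is a continuous open image of $\bx^{\kappa}X$. Hence $\bx^{\kappa}X$ is not Baire.
\end{myproof}

\begin{cor}
If all box powers of a space $X$ are Baire, then all Tychonoff powers of $X$ are Baire.
\end{cor}

There is a third way of finding boards. Let $\mathcal J$ be a proper ideal on an infinite set $J$ which contains all finite sets. Write $\bx^J_{\mathcal J}X$ for the power of $X$ whose topology is generated by the boxes with support in $\mathcal J$.

\begin{prop}\label{PROP_Ideal}
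If $\bx^J_{\mathcal J}X$ is Baire for some such ideal $\mathcal J$, then all Tychonoff powers of $X$ are Baire.
\end{prop}

\begin{proof}
Suppose that $X^I$ is not Baire, and take a strategy $\sigma$ from Lemma \ref{LEMMA_Small}. We repeat the proof of Proposition \ref{PROP_Transfer} for $Y=\bx^J_{\mathcal J}X$, with the boxes $B^n$ chosen to have support in $\mathcal J$. Only the choices for $i\in F_n\setminus F_{n-1}$ change. The set $J\setminus\supp B^{n-1}$ is infinite, so we can take the new boards $j_i$ from it, distinct from each other and from all earlier ones. Let $O_i=U^n_i$, and let $h_i$ be the inclusion. The box $A^n$ differs from $B^{n-1}$ in finitely many coordinates, so its support lies in $\mathcal J$. The rest of the proof is unchanged, and it shows that $Y$ is not Baire.
\end{proof}

\section{The counterexample}\label{SEC_Example}

Fix an infinite cardinal $\kappa$, and put
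\[
\lambda=\kappa^+,\qquad S=\set{\delta<\lambda:\operatorname{cf}\delta=\omega}.
\]
Let $\mathbb B$ be the set of all sequences $x\colon\omega\to\lambda$. We give it the usual ultrametric, in which distinct sequences are at distance $2^{-n}$ if they first differ at $n$. The sets $[s]=\set{x\in\mathbb B:s\subseteq x}$, for $s\in\lambda^{<\omega}$, form a base of size $\lambda$. The \emph{height} of $x\in\mathbb B$ is
\[
\hgt(x)=\sup\set{x(n)+1:n<\omega}<\lambda .
\]

Our examples will be dense subspaces of $\mathbb B$. Their products are then dense subspaces of the corresponding powers of $\mathbb B$, in either topology. Recall that if $Y$ is dense in $Z$, then the dense open subsets of $Y$ are exactly the traces on $Y$ of the dense open subsets of $Z$. Consequently, $Y$ is Baire if, and only if, it meets $W\cap\bigcap_{n<\omega}D_n$ whenever $W\subseteq Z$ is non-empty and open and the sets $D_n\subseteq Z$ are dense and open.

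\subsection{Heights of generic points}

The first lemma is the closing-off argument of \cite{FK1978}, carried out in all coordinates at once.

\begin{lemma}\label{LEMMA_Club}
Let $Z$ be either the box power $\bx^{\kappa}\mathbb B$ or the Tychonoff power $\mathbb B^{\omega}$. Let $W\subseteq Z$ be non-empty and open, and let $D_n\subseteq Z$ be dense and open for $n<\omega$. Then there is a closed unbounded set $C\subseteq\lambda$ such that, for every $\delta\in C\cap S$, some point $x\in W\cap\bigcap_{n<\omega}D_n$ satisfies $\hgt(x_i)=\delta$ for all coordinates $i$.
\end{lemma}

\begin{proof}
A \emph{condition} is a function $p$ which assigns to each coordinate $i$ a sequence $p(i)\in\lambda^{<\omega}$. In the Tychonoff case we require all but finitely many $p(i)$ to be empty. The sets $[p]=\prod_i[p(i)]$ form a base for $Z$. We say that $q$ \emph{extends} $p$ if $p(i)\subseteq q(i)$ for all $i$. If $D\subseteq Z$ is dense and open, then every condition has an extension $q$ with $[q]\subseteq D$.

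We choose conditions $p_t$, for $t\in\lambda^{<\omega}$, by recursion on the length $|t|$. Start with $p_\emptyset$ such that $[p_\emptyset]\subseteq W\cap D_0$. Given $p_t$ and $\beta<\lambda$, append $\beta$ to $p_t(i)$ for every $i$ in the box case, and for every $i\le|t|$ in the Tychonoff case. Extend the resulting condition to a condition $p_{t^\smallfrown\beta}$ with $[p_{t^\smallfrown\beta}]\subseteq D_{|t|+1}$.

At most $\kappa$ ordinals occur in $p_t$, so they all lie below some $\rho(t)<\lambda$. Since $\lambda$ is regular and uncountable, the set
\[
C=\set{\delta<\lambda:\rho(t)<\delta\text{ for all }t\in\delta^{<\omega}}
\]
is closed and unbounded. Given $\delta\in C\cap S$, choose an increasing sequence $(\beta_n:n<\omega)$ cofinal in $\delta$. Put $t_n=(\beta_0,\dotsc,\beta_{n-1})$ and
\[
x_i=\bigcup_{n<\omega}p_{t_n}(i).
\]
Each $x_i$ is an infinite sequence of ordinals below $\delta$ in which all but finitely many $\beta_n$ occur. So $\hgt(x_i)=\delta$. Finally, $x\in[p_{t_n}]\subseteq W\cap D_n$ for every $n$.
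\end{proof}

The second lemma isolates the difference between the two topologies.

\begin{lemma}\label{LEMMA_Generic}
For $i,j,n<\omega$, consider the following sets of points $x=(x_k:k<\omega)$ with coordinates in $\mathbb B$:
\begin{align*}
D_{i,j,n}&=\set{x:x_j(m)>x_i(n)\text{ for some }m<\omega},\\
E_n&=\set{x:x_k(0)>x_0(n)\text{ for some }k<\omega}.
\end{align*}
\begin{itemize}
\item[(a)] Each $D_{i,j,n}$ is dense and open in both $\mathbb B^\omega$ and $\bx^{\omega}\mathbb B$. If $x$ lies in all these sets, then all coordinates of $x$ have the same height.
\item[(b)] Each $E_n$ is dense and open in the Tychonoff power $\mathbb B^\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Membership in any of these sets is witnessed by two entries of $x$, so the sets are open in both topologies.

(a) Given a condition, extend it so that it determines $x_i(n)$, and then append a larger ordinal in coordinate $j$. This proves density. If $x\in D_{i,j,n}$ for all $n$, then $\hgt(x_i)\le\hgt(x_j)$, and the last assertion follows by symmetry.

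(b) Given a condition $p$ for the Tychonoff power, extend it so that it determines $x_0(n)$. There is still a coordinate $k$ in which the condition is empty. There we put the one-term sequence $(x_0(n)+1)$.
\end{proof}

The sets $E_n$ are not dense in the box power, because a single box can fix all the first terms $x_k(0)$ and thereby bound them below $\lambda$.

\subsection{The space}

The set $S$ is stationary in $\lambda$. Every stationary subset of a regular uncountable cardinal $\lambda$ splits into $\lambda$ pairwise disjoint stationary sets \cite[Theorem 8.10]{Jech2003}. After removing an initial segment from each piece, we obtain pairwise disjoint stationary sets $S_\alpha\subseteq S$, for $\alpha<\lambda$, with
\begin{equation}\label{EQ_Regressive}
\alpha<\delta\quad\text{for all }\delta\in S_\alpha .
\end{equation}
Define
\[
X=\set{x\in\mathbb B:\hgt(x)\in S_\alpha\text{ for some }\alpha>x(0)}.
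\]

\begin{myproof}{Theorem}{THM_Main}
We first check that $X$ is dense in $\mathbb B$. Given a non-empty $s\in\lambda^{<\omega}$, choose $\alpha$ above all terms of $s$, and choose $\delta\in S_\alpha$. By \eqref{EQ_Regressive}, $s$ extends to a sequence of height $\delta$, and any such sequence lies in $X$. In particular, the $\lambda$ disjoint open sets $\set{x\in X:x(0)=\beta}$ are non-empty. So the weight of $X$ is exactly $\lambda=\kappa^+$.

(a) Let $W\subseteq\bx^{\kappa}\mathbb B$ be non-empty and open, and let $D_n\subseteq\bx^{\kappa}\mathbb B$ be dense and open for $n<\omega$. Shrinking $W$, we may assume that there are ordinals $a_i$, for $i<\kappa$, such that $x_i(0)=a_i$ for all $x\in W$. Since $\lambda=\kappa^+$, there is an $\alpha<\lambda$ above all the $a_i$.

Let $C$ be given by Lemma \ref{LEMMA_Club}. As $S_\alpha$ is stationary, there is some $\delta\in C\cap S_\alpha$. The lemma gives a point $x\in W\cap\bigcap_{n<\omega}D_n$ all of whose coordinates have height $\delta$. For every $i<\kappa$ we have $\hgt(x_i)\in S_\alpha$ and $x_i(0)=a_i<\alpha$, so $x_i\in X$. Hence $\bx^{\kappa}X$ meets $W\cap\bigcap_{n<\omega}D_n$, and it is therefore Baire.

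(b) By Lemma \ref{LEMMA_Generic}, the traces on $X^\omega$ of the countably many sets $D_{i,j,n}$ and $E_n$ are dense and open in $X^\omega$. Suppose that a point $x\in X^\omega$ lies in all of them. Then its coordinates have a common height $\delta$. There is exactly one $\alpha$ with $\delta\in S_\alpha$, so the definition of $X$ gives
\begin{equation}\label{EQ_Bound}
x_k(0)<\alpha\quad\text{for all }k<\omega .
\end{equation}
On the other hand, $\alpha<\delta=\hgt(x_0)$ by \eqref{EQ_Regressive}, so $x_0(n)\ge\alpha$ for some $n$. Since $x\in E_n$, there is a $k$ with $x_k(0)>x_0(n)\ge\alpha$. This contradicts \eqref{EQ_Bound}.

Thus $X^\omega$ is meagre in itself. For any infinite set $I$ there is a continuous open projection of $X^I$ onto $X^\omega$. Preimages of nowhere dense sets under such a map are nowhere dense, so $X^I$ is meagre in itself as well.
\end{myproof}

The space $X$ is itself Baire, being a continuous open image of $\bx^{\kappa}X$. So $\kappa$ copies of $X$ form a counterexample to Problem \ref{PROB_Main}.

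\begin{myproof}{Corollary}{COR_Threshold}
The cellularity of $X^n$ is at most the density of $X^n$, which is at most $\mu$ when $X$ has density at most $\mu$. So (i) implies (ii) by Theorem \ref{THM_Cellularity}. Clearly (ii) implies (iii). If $\kappa<\mu$, then the space of Theorem \ref{THM_Main} has weight $\kappa^+\le\mu$, and (iii) fails.
\end{myproof}

\begin{remark}
For the space $X$ above we can say exactly which powers are Baire. The box power $\bx^{\nu}X$ is Baire if, and only if, $\nu\le\kappa$. Indeed, for $\nu\le\kappa$ it is a continuous open image of $\bx^{\kappa}X$, and for $\nu>\kappa$ Theorem \ref{THM_Cellularity} applies. By Proposition \ref{PROP_Ideal}, none of the intermediate powers $\bx^J_{\mathcal J}X$ is Baire.
\end{remark}

\subsection{The converse implication and further problems}

For completeness, we note that the same two lemmas refute the converse of the implication in Problem \ref{PROB_Main}. So the Baire properties of the two products are incomparable, even for countable families of metric spaces.

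\begin{ex}
Let $\kappa=\omega$, and partition $S$ into stationary sets $T_k$, for $k<\omega$. The spaces
\[
X_k=\set{x\in\mathbb B:\hgt(x)\in S,\text{ and }\hgt(x)\notin T_k\text{ if }x(0)=0}
\]
are dense in $\mathbb B$.

In $\bx_{k<\omega}X_k$, the points with $x_k(0)=0$ for all $k$ form a non-empty open set. The coordinates of such a point cannot have a common height, since that height would lie in no $T_k$. By Lemma \ref{LEMMA_Generic}(a), the box product is not Baire.

Now let $W$ be a finite box in $\mathbb B^\omega$, and let the sets $D_n\subseteq\mathbb B^\omega$ be dense and open. Choose $k\notin\supp W$, and shrink $W$ by requiring $x_k(0)=1$. Lemma \ref{LEMMA_Club} gives a point of $W\cap\bigcap_{n<\omega}D_n$ whose coordinates have a common height in $T_k$. This point lies in $\prod_{m<\omega}X_m$. Hence the Tychonoff product is Baire.
\end{ex}

Theorem \ref{THM_Cellularity} uses many copies of the same space, and it uses the cellularity of all finite powers. We do not know the answers to the following questions.

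\begin{prob}
Is there, in ZFC, a family of separable spaces whose box product is Baire and whose Tychonoff product is not?
\end{prob}

\begin{prob}
Does Theorem \ref{THM_Cellularity} remain true if one assumes only that $c(X)\le\kappa$?
\end{prob}

\end{document}
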